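# Arrow ideals and the homological dimensions of locally gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford, Oswald and Zhang computed the global and self-injective dimensions of a locally gentle algebra by constructing explicit projective and injective resolutions. We give a short proof that needs only Baer's criterion and the long exact sequence of Ext. It rests on a division argument: every nonzero submodule of a right ideal generated by an arrow is isomorphic to another such ideal. The proof works over any field, for graded and ungraded modules. We also give short proofs of their theorems on the Cohen–Macaulay and Artin–Schelter conditions, the Hilbert series, and the prime spectrum.

## 1. The theorem and earlier work

Let $k$ be any field and $Q$ a finite connected quiver with at least one arrow. An arrow $a$ goes from $s(a)$ to $t(a)$, paths are composed from left to right, and $e_v$ is the trivial path at $v$.

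Let $A=kQ/I$, where $I$ is generated by paths of length two. A path is *permitted* if none of its subpaths of length two lies in $I$, and *forbidden* if all of them do. The permitted paths form a basis of $A$, which is graded by path length. Let $J$ be the ideal generated by the arrows, and put $S=A/J$.

Throughout, $A$ is *(locally) gentle*. This means that it may be infinite-dimensional and satisfies:

* **(G1)** At most two arrows start at each vertex, and at most two end there.
* **(G2)** For each arrow $a$, there is at most one permitted path $ab$ and at most one forbidden path $ab$ of length two. The same holds for paths $ba$.

Join $a$ to $b$ whenever $ab$ is permitted. By (G2), this divides the arrows into chains and cycles. The chains are the *finite maximal paths*. The cycles, traversed indefinitely, are the *infinite maximal paths* and have length $\infty$.

The same construction with forbidden paths gives the *maximal forbidden paths*, which are the maximal paths of the Koszul dual of $A$. Let $g$ be the greatest length of a maximal forbidden path. Let $d$ be the greatest length of a finite one, with $d=0$ if there is none.

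Call $A$ *exceptional* if $Q$ is an oriented cycle, possibly a single loop, and $J^2=0$. In that case $d=0$.

**Theorem A.** *The algebra $A$ is noetherian, and on either side*
$$
\operatorname{gldim}A=g,\qquad
\operatorname{injdim}A=
\begin{cases}
d&\text{if }d\ge1,\\
0&\text{if }A\text{ is exceptional},\\
1&\text{otherwise.}
\end{cases}
$$
*These formulas hold both in the category of all modules and in the category of graded modules.*

### Earlier work

For finite-dimensional $A$, Geiß and Reiten [GR, Theorem 3.4] proved that the self-injective dimension is $d$ if $d\ge1$, and at most $1$ otherwise. Other proofs of its finiteness use quadratic monomial algebras [CSZ, §5] or surface models [APS]. Liu, Gao and Huang [LGH, Theorems 5.10 and 6.9] obtained both dimension formulas from a surface model.

Gnedin, Iyengar and Krause [GIK, Proposition 8.6] allow infinite-dimensional algebras. They show that $A$ is Iwanaga–Gorenstein and give its self-injective dimension combinatorially.

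Ford, Oswald and Zhang [FOZ, §4] proved the formulas of Theorem A, working with graded modules in characteristic zero. They resolve the graded simple modules and invoke a general theorem to obtain the global dimension. For the injective dimension, they construct two families of graded injective hulls, assemble an injective resolution of each $e_vA$, and check exactness in three cases.

### What is new

The contribution is the proof. We show that **every right ideal, homogeneous or not, has a finite filtration by projective modules and arrow ideals $aA$** (Lemmas 1 and 2). Thus, for an arbitrary module $N$ and $n\geq1$, the condition $\operatorname{injdim}N\le n$ can be tested on the finitely many modules $A/aA$. Their Ext groups all come from one short exact sequence.

No injective resolution is constructed. The proof of Theorem A uses no centre, localization, surface model or classification of modules, and it does not assume the finite-dimensional case. Noetherianity is a by-product. My detailed comparison is with the proof in [FOZ]; for [GIK] I have compared only the statement.

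The use of path ideals as syzygies goes back to Zimmermann-Huisgen [ZH]; see [BS] for gentle algebras. The elementary computations (1) and (3) below are known in finite dimension [CSZ, Lemmas 3.1 and 3.6].

Theorem A is the second of the four theorems in the introduction of [FOZ]. Sections 3 and 4 prove the other three, together with the Artin–Schelter classification. No result of [FOZ] is used.

## 2. Proof of Theorem A

Modules are right modules. We use Baer's criterion in its usual dimension-shifted form [W, §§2.3, 4.1]: for $n\ge0$,
$$
\operatorname{injdim}N\le n
\iff
\operatorname{Ext}^{n+1}(A/U,N)=0\ \text{ for every right ideal }U.
$$

We have $J=\bigoplus_a aA$. The arrow ideal $aA$ has as a basis the permitted paths beginning with $a$, and by (G2) there is at most one of each length.

Let $a^+$ be the arrow for which $aa^+$ is a forbidden path, and put $a^+=0$ if there is none. Left multiplication by $a$ kills the basis paths of $e_{t(a)}A$ that begin with $a^+$, and sends the others to distinct basis paths. Hence there is an exact sequence
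$$
0\longrightarrow a^+A\longrightarrow e_{t(a)}A\xrightarrow{\ a\cdot\ }aA\longrightarrow0. \tag{1}
$$
In particular, evaluation at $a$ gives an identification
$$
\operatorname{Hom}(aA,N)=\{y\in Ne_{t(a)}:ya^+=0\}. \tag{2}
$$

The first lemma imitates the proof that a polynomial ring over a field is a principal ideal domain.

**Lemma 1.** *Every nonzero submodule $U$ of an arrow ideal $aA$ is isomorphic to an arrow ideal.*

*Proof.* Call the longest path occurring in a nonzero element of $aA$ its *leading path*, and call the length of that path its *degree*. Choose $0\ne u\in U$ of least degree $n$. Let $p$ be its leading path and $b$ the last arrow of $p$. By minimality, every element of $U$ of degree at most $n$ is a scalar multiple of $u$.

This gives $ue_{t(b)}=u$. Since $pb^+=0$, it also gives $ub^+=\lambda u$ for some $\lambda\in k$. The shortest path occurring in $u$ cannot occur in $ub^+$, so $\lambda=0$. By (2), there is a homomorphism $\varphi:bA\to U$ with $\varphi(b)=u$.

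The map $\varphi$ sends each basis path $bq$ to an element with leading path $pq$. These leading paths are distinct, so $\varphi$ is injective. They include all basis paths of $aA$ of length at least $n$. By subtracting leading terms, we can therefore reduce any element of $U$, modulo the image of $\varphi$, to one involving only paths of length less than $n$. Such an element is zero, so $\varphi$ is surjective. ∎

**Lemma 2.** *Every right ideal has a finite filtration with factors isomorphic to modules $aA$ or $e_vA$. Consequently $A$ is right noetherian, and for every module $N$ and every $n\ge1$,*
$$
\operatorname{injdim}N\le n
\iff
\operatorname{Ext}^{n+1}(A/aA,N)=0\ \text{ for every arrow }a.
$$

*Proof.* Call a module *good* if each of its submodules has such a filtration. An extension of good modules is good: intersect a given submodule with the kernel and project it to the quotient. Arrow ideals are good by Lemma 1.

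If an arrow ends at $v$, then $e_vA$ is good by (1). Otherwise $Ae_v=ke_v$, so any submodule of $e_vA$ that is not contained in $e_vJ$ contains $e_v$. All proper submodules then lie in the good module $e_vJ=\bigoplus_{s(a)=v}aA$, and again $e_vA$ is good. Thus $A=\bigoplus_v e_vA$ is good.

The factors are cyclic, so every right ideal $U$ is finitely generated. For $n\ge1$ we have $\operatorname{Ext}^{n+1}(A/U,N)\cong\operatorname{Ext}^n(U,N)$. If this group vanishes for all arrow ideals, the filtration shows that it vanishes for all $U$. Now apply Baer's criterion. ∎

Let $f(a)\in\{1,2,\dots,\infty\}$ be the supremum of the lengths of the forbidden paths beginning with $a$. Then $g$ is the largest value of $f$, and $d$ is its largest finite value, or $0$ if it has none.

**Lemma 3.** *The module $A/aA$ has projective dimension $f(a)$. For $n\ge1$, the group $\operatorname{Ext}^n(A/aA,A)$ is nonzero exactly when $n=f(a)$.*

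*Proof.* By (1), $A/a^+A\cong aA\oplus(1-e_{t(a)})A$. Hence, for $n\ge1$,
$$
\operatorname{Ext}^{n+1}(A/aA,N)\cong\operatorname{Ext}^n(aA,N)\cong\operatorname{Ext}^n(A/a^+A,N).
$$
Iterating, we find that $\operatorname{Ext}^n(A/aA,N)=0$ for $n>f(a)$. For $1\le n\le f(a)$ this group is $\operatorname{Ext}^1(A/bA,N)$, where $b$ is the $n$th term of $a,a^+,a^{++},\dots$.

The inclusion $bA\subset A$ does not split. Indeed, a retraction would send $1$ to an element $y\in J$ with $yb=b$, which is impossible by degree. So $\operatorname{Ext}^1(A/bA,bA)\ne0$, proving the first assertion.

If $b^+\ne0$, then (G2) shows that right multiplication by $b^+$ kills exactly those basis paths of $Ae_{t(b)}$ that end with $b$. It sends the others to distinct basis paths. So (2) gives
$$
\operatorname{Hom}(bA,A)=
\begin{cases}
Ab&\text{if }b^+\ne0,\\
Ae_{t(b)}&\text{if }b^+=0.
\end{cases} \tag{3}
$$
Therefore $\operatorname{Ext}^1(A/bA,A)=\operatorname{Hom}(bA,A)/Ab$ is nonzero exactly when $b^+=0$, that is, when $n=f(a)$. ∎

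*Proof of Theorem A.* Lemma 3 gives $\operatorname{gldim}A\ge g$ and $\operatorname{injdim}A\ge d$. It also supplies the vanishing needed in Lemma 2, both for $n=g$ and arbitrary $N$ when $g<\infty$, and for $n=\max(1,d)$ and $N=A$. Hence
$$
\operatorname{gldim}A=g,\qquad d\le\operatorname{injdim}A\le\max(1,d).
$$

It remains to treat $d=0$. We first note, for any $d$, that
$$
\text{if two arrows }a\ne b\text{ start at a vertex }v,\text{ then }\operatorname{Ext}^1(S,A)\ne0. \tag{4}
$$
For any $y\in A$, the coefficients of $a$ in $ya$ and of $b$ in $yb$ both equal the coefficient of $e_v$ in $y$. So the projection $\pi_a:J\to aA\subset A$, which fixes $a$ and kills $b$, does not extend to $A$. This proves (4).

Let $d=0$. If (4) applies, then $\operatorname{injdim}A=1$. Otherwise at most one arrow starts at each vertex. Since $d=0$, the map $a\mapsto a^+$ is a permutation of the arrows, and it matches those ending at $v$ with those starting at $v$. Hence $Q$ is an oriented cycle and $J^2=0$, so $A$ is exceptional.

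For exceptional $A$, let $\tau(y)$ be the sum of the coefficients of the arrows in $y$. The Gram matrix of $(y,y')\mapsto\tau(yy')$ in the path basis is a permutation matrix. Thus $A\cong\operatorname{Hom}_k(A,k)$ is injective.

The opposite algebra is (locally) gentle with the same $g$ and $d$, and is exceptional exactly when $A$ is. This gives the statements for left modules.

Finally, since $A$ is noetherian, graded and ungraded Ext agree on graded modules when the first argument is finitely generated. Baer's criterion holds for graded modules with $U$ restricted to homogeneous right ideals [NV, §2.4], so our upper bounds hold in the graded category. Our lower bounds come from nonzero Ext groups between finitely generated graded modules, so they hold there too. ∎

## 3. The Cohen–Macaulay and Artin–Schelter conditions

We use the definitions of [FOZ]. Put
$$
\operatorname{depth}A=\min\{i:\operatorname{Ext}^i(S,A)\ne0\},
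\qquad h_A(z)=\sum_n(\dim A_n)z^n.
$$
The algebra is *AS Gorenstein* if it has finite self-injective dimension $n$ on both sides, $\operatorname{Ext}^i(S,A)=0$ for $i\ne n$, and $\operatorname{Ext}^n(S,A)$ is an invertible $S$-bimodule concentrated in one degree. It is *AS regular* if, in addition, $\operatorname{gldim}A=n$.

Since $S$ is a product of copies of $k$, a $k$-central bimodule $V$ is invertible when $(\dim e_uVe_v)_{u,v}$ is a permutation matrix. A quiver is *2-regular* if exactly two arrows start, and exactly two end, at each vertex.

**Theorem B.**

1. *The following are equivalent, and define the Cohen–Macaulay property:*
   * *$\operatorname{GKdim}A=\operatorname{depth}A$;*
   * *$A$ is finitely generated and free over a subalgebra $k[x_1,\dots,x_r]$, where $r=\operatorname{GKdim}A$;*
   * *$A$ has no finite maximal path or has no infinite maximal path.*

   *When they hold, the $x_i$ can be chosen homogeneous.*

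2. *$A$ is AS Gorenstein exactly when it is exceptional, it is the path algebra of an oriented cycle, or $Q$ is 2-regular. It is AS regular exactly in the second case.*

3. *Suppose $A$ is infinite-dimensional and Cohen–Macaulay. Then $A$ is AS Gorenstein if and only if $h_A(z^{-1})=\pm z^mh_A(z)$ for some integer $m$. In that case $m\in\{0,1\}$.*

*Proof.* We use the exact sequence of graded bimodules
$$
0\to\operatorname{Hom}(S,A)\to A\to\operatorname{Hom}(J,A)\to\operatorname{Ext}^1(S,A)\to0, \tag{5}
$$
in which $\operatorname{Hom}(S,A)=\{y\in A:yJ=0\}$.

**Part 1.** For $n\ge1$ we have $\dim A_n\le|Q_1|$. Thus $\operatorname{GKdim}A$ is $1$ if there is an infinite maximal path. Otherwise $A$ is finite-dimensional and $\operatorname{GKdim}A=0$.

Suppose there is a finite maximal path $w$. Then $wJ=0$, so the depth is $0$. If $A$ is finite-dimensional, all three conditions hold. If it is infinite-dimensional, the first and third fail. So does the second: $k[x_1]$ would have to be a polynomial ring, and $w$ would be torsion because $wA=kw$.

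Suppose there is no finite maximal path. Taking the permitted successor is then a permutation of the arrows. Hence each vertex $v$ has equal in-degree and out-degree, say $\delta(v)\in\{1,2\}$. By (G2), $a^+\ne0$ exactly when $\delta(t(a))=2$.

Let $x$ be the sum of all arrows. For a basis path $p$, the element $px$ is the nonempty sum of its permitted extensions by one arrow. These sums have disjoint supports, so right multiplication by $x$ is injective. It follows that $\operatorname{Hom}(S,A)=0$. Comparing top-degree terms also shows that $A$ is torsion-free over the polynomial ring $k[x]$. Every nontrivial basis path has the form $ax^n$, so $A$ is finitely generated over $k[x]$, and hence free.

If some $\delta(v)=2$, then $\operatorname{Ext}^1(S,A)\ne0$ by (4). If $\delta\equiv1$, then (3) gives maps $\psi_a:J\to A$ sending $a$ to $e_{t(a)}$ and the other arrows to zero. They have degree $-1$, so they do not extend to $A$. In both cases the depth is $1$, and all three conditions hold.

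**Part 2.** If $A$ is AS Gorenstein, its depth equals its self-injective dimension. If both are $0$, then $A$ is exceptional by Theorem A. Otherwise, by the proof of Part 1, both are $1$ and there is no finite maximal path. Theorem A gives $d\le1$.

We claim that $\delta$ is constant. The quiver is connected and every arrow lies on an oriented cycle. So if $\delta$ were not constant, some arrow $b$ would satisfy $\delta(s(b))=2$ and $\delta(t(b))=1$. Then $b=a^+$ for some arrow $a$, while $b^+=0$. This gives $f(a)=2$, a contradiction. Thus either $\delta\equiv1$ and $A$ is the path algebra of an oriented cycle, or $Q$ is 2-regular.

Conversely, an exceptional algebra is self-injective, and $\operatorname{Hom}(S,A)=J$ is invertible and concentrated in degree $1$.

In the other two cases there is no finite maximal path and $d\le1$, so the depth and self-injective dimension are both $1$. Also $\dim A_n=|Q_1|$ for $n\geq1$. We compute $\operatorname{Ext}^1(S,A)$ from (3) and (5).

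* If $\delta\equiv1$, then $\operatorname{Hom}(J,A)$ has dimension $|Q_1|=|Q_0|$ in each degree $\ge-1$ and vanishes in lower degrees. So $\operatorname{Ext}^1(S,A)$ is concentrated in degree $-1$, with basis $\psi_a=e_{t(a)}\psi_ae_{s(a)}$. It is invertible.
* If $\delta\equiv2$, then $\operatorname{Hom}(J,A)$ has dimension $|Q_1|$ in each degree $\ge0$ and vanishes in lower degrees. So $\operatorname{Ext}^1(S,A)$ is concentrated in degree $0$. It is the span of the projections $\pi_a=e_{s(a)}\pi_ae_{s(a)}$, modulo the relations $\sum_{s(a)=v}\pi_a=0$. Hence it is isomorphic to $S$.

All three kinds of algebra are therefore AS Gorenstein. Their global dimensions are $\infty$, $1$ and $\infty$, respectively, which proves the assertion about regularity.

**Part 3.** Here there is no finite maximal path. Put $\alpha=|Q_0|$ and $\beta=|Q_1|-|Q_0|$, so that $\beta$ counts the vertices with $\delta(v)=2$. Then
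$$
h_A(z)=\frac{\alpha+\beta z}{1-z},
\qquad
h_A(z^{-1})=-\frac{\beta+\alpha z}{1-z}.
$$
Their ratio has the form $\pm z^m$ exactly when $\beta=0$, giving $m=1$, or $\beta=\alpha$, giving $m=0$. These are the cases where $\delta$ is constant, so Part 2 applies. ∎

## 4. The prime spectrum

For a maximal path $\gamma$, let $J_\gamma$ be the span of its nontrivial subpaths. This is a two-sided ideal, and it is nilpotent if $\gamma$ is finite. We have $J=\bigoplus_\gamma J_\gamma$.

If $\gamma$ is infinite, let $a_1\cdots a_n$ be its cycle of distinct arrows, and let $m_\gamma$ be the sum of the $n$ rotations of this cycle. Put $K_\gamma=\{y\in A:yJ_\gamma=0\}$. For a vertex $v$, let $\mathfrak m_v$ be the maximal ideal of elements in which $e_v$ has coefficient zero.

**Theorem C.** *The prime ideals of $A$ are exactly*
$$
\mathfrak m_v,\qquad K_\gamma,\qquad
\mathfrak p(\gamma,p)=K_\gamma+\langle p(m_\gamma)\rangle,
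$$
*where $v$ is a vertex, $\gamma$ is an infinite maximal path, and $p\in k[z]$ is irreducible with $p(0)\ne0$. The strict inclusions among them are $K_\gamma\subset\mathfrak p(\gamma,p)$, and $K_\gamma\subset\mathfrak m_v$ when $\gamma$ passes through $v$. The algebra is prime exactly when it has a single maximal path and that path is infinite.*

We use the classical matrix form of the path algebra of a cycle. Passing to such a hereditary overring is familiar from nodal algebras [BD], and sums of primitive cycles appear in [CB, §3].

We also use the standard localization theorem [GW, Chapter 10]. If $z$ is a central non-zero-divisor of a noetherian ring $R$, contraction is an order isomorphism from the primes of $R[z^{-1}]$ to the primes of $R$ not containing $z$.

*Proof.* Fix an infinite maximal path $\gamma$ as above. Define $\rho:A\to M_n(k[z])$ in terms of matrix units by
$$
e_v\mapsto\sum_{i:\,s(a_i)=v}E_{ii},\qquad
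a_i\mapsto E_{i,i+1}\ \ (i<n),\qquad
a_n\mapsto zE_{n1},
$$
and send all other arrows to zero. This respects the relations, because the only products of two arrows with nonzero image are the permitted paths $a_ia_{i+1}$, with indices modulo $n$.

The nontrivial subpaths of $\gamma$ map bijectively onto the matrices $z^rE_{ij}$ with $r\ge1$, or with $r=0$ and $i<j$. In particular, $\rho$ is injective on $J_\gamma$. Since $\rho(m_\gamma)=z$, we get
$$
yJ_\gamma=0\iff\rho(y)\rho(J_\gamma)=0\iff\rho(y)=0.
$$
So $R=\rho(A)$ satisfies
$$
R\cong A/K_\gamma,\qquad R[z^{-1}]=M_n(k[z^{\pm1}]).
$$

The primes of $R$ not containing $z$ are therefore $0$ and the ideals $R\cap pR[z^{-1}]$, with $p$ as in the theorem. Such an intersection equals $pR$. Indeed, if $y\in R$ and $z^ry\in pR$, a Bézout identity for $z^r$ and $p$ gives $y\in pR$. Thus $K_\gamma$ and the $\mathfrak p(\gamma,p)$ are exactly the primes of $A$ that contain $K_\gamma$ but not $m_\gamma$. Say that these primes *belong to* $\gamma$.

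Now let $P$ be any prime. If $J\subseteq P$, then $P=\mathfrak m_v$ for some $v$. Otherwise $J_\gamma\not\subseteq P$ for some $\gamma$. This $J_\gamma$ is not nilpotent, so $\gamma$ is infinite. From $K_\gamma J_\gamma=0$ we get $K_\gamma\subseteq P$, and from $J_\gamma^{n+1}=m_\gamma J_\gamma$ we get $m_\gamma\notin P$. So $P$ belongs to $\gamma$, and the list is complete.

The element $m_\gamma$ lies in every $\mathfrak m_v$ and in every $K_{\gamma'}$ with $\gamma'\ne\gamma$. Hence a prime contained in one belonging to $\gamma$ also belongs to $\gamma$. The primes belonging to $\gamma$ are ordered like those of $k[z^{\pm1}]$.

No $\mathfrak p(\gamma,p)$ lies in an $\mathfrak m_v$, because $p(m_\gamma)\equiv p(0)\pmod J$. If $v=s(a_i)$, the constant term of $\rho(y)_{ii}$ is the coefficient of $e_v$ in $y$, so $K_\gamma\subset\mathfrak m_v$. If $\gamma$ misses $v$, then $e_v\in K_\gamma\setminus\mathfrak m_v$. This determines all inclusions.

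Finally, $A$ is prime exactly when some $K_\gamma$ is zero. The ideal $K_\gamma$ contains every arrow outside $\gamma$. If there is no such arrow, then $K_\gamma\subseteq\bigcap_v\mathfrak m_v=J=J_\gamma$, on which $\rho$ is injective. Hence $K_\gamma=0$. ∎
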